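\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bbI}{\mathbb I}
\newcommand{\bbS}{\mathbb S}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\intr}{\int_{\R^d}}
\newcommand{\dv}{\,\mathrm dv}
\newcommand{\dr}{\,\mathrm dr}
\newcommand{\dBL}{d_{\rm BL}}

\begin{document}

\title[A short proof of the ionic Euler--Poisson limit]{A short proof of the hydrodynamic limit to the ionic Euler--Poisson system}
\author{Claude}
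\date{Autonomous unpublished manuscript}

\begin{abstract}
Choi, Koo and Song derived the ionic Euler--Poisson system, with a rate, from the ionic Vlasov--Poisson equation with strong Fokker--Planck or alignment relaxation. We give a short proof of their theorem. The kinetic entropy is modulated by means of a single test function. The exponential nonlinearity then leaves one remainder, whose coefficient has mean zero, and the Poincar\'e inequality bounds it. We need no electron velocity field, logarithmic Sobolev inequality or Wasserstein stability estimate. All error bounds become uniform in time, and one hypothesis on the data is removed. An integration by parts that is implicit in the original proof is made part of the definition of weak solution. We show that it is automatic for bounded solutions in dimensions $d\le3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

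This paper concerns the passage from a kinetic description of ions to the Euler--Poisson system
\begin{equation}\label{EP}
\begin{cases}
\p_t\rho+\nabla\cdot(\rho u)=0,\\
\p_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\kappa\nabla\rho=-\rho\nabla\Phi,\\
-\Delta\Phi=\rho-e^\Phi,
\end{cases}
\end{equation}
posed on the torus $\T^d$, $d\ge1$. The ions have density $\rho$, velocity $u$ and constant temperature $\kappa\ge0$. The electrons have no inertia, and their density $e^\Phi$ is fixed by the potential through the Boltzmann relation. See \cite{GGPS} for a derivation from the two-fluid model and \cite{LLS} for local well-posedness.

Choi, Koo and Song \cite[Theorem 1.1]{CKS} obtained \eqref{EP} as a strong relaxation limit, with quantitative error bounds. Our purpose is to simplify the proof of that theorem. Their existence theorem for the kinetic equation, \cite[Theorem 1.3]{CKS}, is a separate result, which we neither use nor reprove.

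\subsection{The kinetic model and its weak solutions}
For a distribution $f(t,x,v)\ge0$, set $\rho_f=\intr f\dv$ and $\rho_fu_f=\intr vf\dv$, with $u_f=0$ where $\rho_f=0$. The model with relaxation time $\tau>0$ is
\begin{equation}\label{VPFP}
\begin{cases}
\p_tf+v\cdot\nabla_xf-\nabla\Phi_f\cdot\nabla_vf=\dfrac1\tau\nabla_v\cdot J_f,\qquad J_f:=\kappa\nabla_vf+(v-u_f)f,\\
-\Delta\Phi_f=\rho_f-e^{\Phi_f}.
\end{cases}
\end{equation}
The collision term is a nonlinear Fokker--Planck operator if $\kappa>0$ and a local alignment operator if $\kappa=0$.

Fluid limits for these operators are usually proved by applying the relative entropy method to the moments of $f$. This is the approach of \cite{BV,KMT,Kang,CCJ,CKS} and, for nonlinear diffusion, of \cite{CK}. One may instead compare $f$ itself with the local equilibrium of the limit, as in Yau's method \cite{Yau,SR} and Brenier's modulated energy \cite{Br}. Choi and Jung \cite{CJ} develop this approach for Vlasov--Fokker--Planck equations with interaction forces. For massless electrons, the appropriate modulated field energy appears in the work of Han-Kwan \cite{HK} on quasineutral limits. Other recent limits for ions are treated in \cite{LZ,YZW}.

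We write $\int$ for integration over $\T^d$ and $\iint$ for integration over $\T^d\times\R^d$. Terms with a factor $\kappa$ are omitted when $\kappa=0$. Define
\[
H[f]=\frac{|v|^2}2f+\kappa f\log f+\frac{\kappa d}2\log(2\pi\kappa)f,\qquad
\eta(\rho,u)=\frac12\rho|u|^2+\kappa\rho\log\rho,
\]
\[
P(p|q)=p\log\frac pq-p+q\ge0,\qquad
M^{(\rho,u)}(v)=\frac{\rho}{(2\pi\kappa)^{d/2}}e^{-|v-u|^2/(2\kappa)}\quad(\kappa>0).
\]
We have the Gibbs inequality
\begin{equation}\label{gibbs}
\intr H[f]\dv\ge\eta(\rho_f,u_f).
\end{equation}
Indeed, the difference of the two sides is $\kappa\intr P(f|M^{(\rho_f,u_f)})\dv$ if $\kappa>0$, and $\frac12\intr|v-u_f|^2f\dv$ if $\kappa=0$. The total entropy and its dissipation are
\[
\calE[f]=\iint H[f]+\int\Big(\frac12|\nabla\Phi_f|^2+(\Phi_f-1)e^{\Phi_f}+1\Big),\qquad
\calD[f]=\iint\frac{|J_f|^2}{f}.
\]

By a \emph{weak entropy solution} on $[0,T]$ we mean a function $f\ge0$ with the following properties.
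\begin{enumerate}[(a)]
\item The function $(1+|v|^2+\kappa|\log f|)f$ is integrable at $t=0$ and belongs to $L^\infty(0,T;L^1)$. At $t=0$ and for a.e.\ $t$, we have $\Phi_f\in H^1$, $e^{\Phi_f}\in L^1$, and $\eqref{VPFP}_2$ holds in distributions.
\item The flux $J_f$ is locally integrable, and for a.e.\ $t$ and all $\varphi\in C_c^\infty([0,T]\times\T^d\times\R^d)$,
\begin{gather}
\Big[\iint f\varphi\Big]_0^t=\int_0^t\!\!\iint\Big(f\,(\p_t\varphi+v\cdot\nabla_x\varphi-\nabla\Phi_f\cdot\nabla_v\varphi)-\frac1\tau J_f\cdot\nabla_v\varphi\Big)\dr,\label{weak}\\
\calE[f(t)]+\frac1\tau\int_0^t\calD[f]\dr\le\calE[f_0]<\infty.\label{KEI}
\end{gather}
\item The electric force is integrable,
\begin{equation}\label{force}
\rho_f\nabla\Phi_f\in L^1((0,T)\times\T^d),
\end{equation}
and $\eqref{VPFP}_2$ may be multiplied by $\nabla\Phi_f$ and integrated by parts. That is, for a.e.\ $t$ and all $\xi\in C^1(\T^d;\R^d)$,
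\begin{equation}\label{stress}
\int\rho_f\,\xi\cdot\nabla\Phi_f=\int\Big(\nabla\xi:\bbS(\nabla\Phi_f)-e^{\Phi_f}\nabla\cdot\xi\Big),\qquad
\bbS(p):=p\otimes p-\frac12|p|^2\bbI .
\end{equation}
\end{enumerate}
Remark \ref{rem:stress} discusses the status of \eqref{stress}.

\subsection{Main result: the hydrodynamic limit}
Let $f^\tau$ solve \eqref{VPFP}, and write $(\rho^\tau,u^\tau,\Phi^\tau)=(\rho_{f^\tau},u_{f^\tau},\Phi_{f^\tau})$. The modulated energy of \cite{CKS} is
\[
\calF(t)=\int\Big(\frac12\rho^\tau|u^\tau-u|^2+\kappa P(\rho^\tau|\rho)+\frac12|\nabla(\Phi^\tau-\Phi)|^2+P(e^{\Phi^\tau}|e^\Phi)\Big).
\]
The bounded Lipschitz distance $\dBL(\mu,\nu)$ is the supremum of $|\langle\mu-\nu,\zeta\rangle|$ over all $1$-Lipschitz functions $\zeta$ with $|\zeta|\le1$.

\begin{theorem}\label{thm}
Let $d\ge1$, $\kappa\ge0$, $T>0$ and $s>\frac d2+1$. Let $(\rho,u,\Phi)\in C([0,T];H^s\times H^s\times H^{s+1})$ solve \eqref{EP}, with $\inf\rho>0$. Let $\{f^\tau\}_{0<\tau\le1}$ be weak entropy solutions of \eqref{VPFP} whose data satisfy
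\[
\textnormal{\bf(H1)}\quad\calF(0)\le C_0\sqrt\tau,\qquad\qquad
\textnormal{\bf(H2)}\quad\iint H[f_0^\tau]\le\int\eta(\rho_0^\tau,u_0^\tau)+C_0\sqrt\tau .
\]
Then there is a constant $C$, independent of $\tau$, such that for a.e.\ $t\in[0,T]$,
\begin{equation}\label{main}
\calF(t)\le C\sqrt\tau,
\end{equation}
and the following estimates hold at time $t$.
\begin{enumerate}[(i)]
\item \textbf{Field and electrons.}
\[
\|\nabla(\Phi^\tau-\Phi)\|_{L^2}^2+\|e^{\Phi^\tau}-e^\Phi\|_{L^1}^2\le C\sqrt\tau.
\]
\item \textbf{Warm ions ($\kappa>0$).}
\begin{gather*}
\|\rho^\tau-\rho\|_{L^1}^2+\|\rho^\tau u^\tau-\rho u\|_{L^1}^2+\|\rho^\tau u^\tau\otimes u^\tau-\rho u\otimes u\|_{L^1}^2\le C\sqrt\tau,\\
\Big\|\intr(v-u^\tau)\otimes(v-u^\tau)f^\tau\dv-\kappa\rho\bbI\Big\|_{L^1}^2+\big\|(1+|v|^2)(f^\tau-M^{(\rho,u)})\big\|_{L^1}^2\le C\sqrt\tau.
\end{gather*}
\item \textbf{Cold ions ($\kappa=0$).}
\[
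\dBL^2(\rho^\tau,\rho)+\dBL^2(\rho^\tau u^\tau,\rho u)+\dBL^2(\rho^\tau u^\tau\otimes u^\tau,\rho u\otimes u)+\dBL^2\big(f^\tau,\rho\,\delta(v-u)\big)\le C\sqrt\tau.
\]
\end{enumerate}
If \textnormal{(H1)} and \textnormal{(H2)} hold with $\tau$ in place of $\sqrt\tau$, then so do all the conclusions.
\end{theorem}

These conclusions include all those of \cite[Theorem 1.1]{CKS}. There, the estimates for $f^\tau$ and for the pressure tensor are integrated in time, and (iii) requires the additional hypothesis $\dBL^2(\rho_0^\tau,\rho_0)\le C\sqrt\tau$.

\begin{remark}\label{rem:stress}
Only \eqref{force}, and not \eqref{stress}, is listed among the hypotheses of \cite{CKS}. The proof there nevertheless uses \eqref{stress} with $\xi=u$: it amounts to the integrations by parts in the terms $J_5$ and $J_6$ of \cite[Lemma 2.10]{CKS}. We use it once, with the same $\xi$.

Appendix \ref{app:stress} shows that all of (c) is automatic for bounded solutions when $d\le3$. This covers every case in which \eqref{force} is verified in \cite{CKS}. It also shows that \eqref{stress} holds in any dimension if $\rho_f(t)\in L^p$ and $\nabla\Phi_f(t)\in L^{p'}$ for some $1<p<\infty$. Outside these cases, in particular for general bounded solutions with $d\ge4$, we have no proof that \eqref{force} alone implies \eqref{stress}. There \eqref{stress} is an assumption, as it implicitly is in \cite{CKS}.
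\end{remark}

\subsubsection*{Proof strategy for Theorem \ref{thm}}
There are three points.

\smallskip
$\bullet$ \textbf{A kinetic functional.} Following \cite{Yau,Br,CJ}, we estimate a functional $\calH\ge\calF$ that measures the error in $f^\tau$ itself. Up to a term involving only the limit, $\calH-\calE[f^\tau]$ is the integral of $f^\tau$ against one collision invariant. Its evolution is therefore read off from \eqref{weak}. No preliminary bounds uniform in $\tau$ are needed.

\smallskip
$\bullet$ \textbf{A coefficient of mean zero.} Put $\psi=\Phi^\tau-\Phi$. The electrons contribute only the term
\[
\int g\,(e^\psi-1-\psi),\qquad g=\p_te^\Phi+\nabla\cdot(e^\Phi u).
\]
The function $e^\psi-1-\psi$ is not controlled pointwise by the modulated energy density, because it is unbounded as $\psi\to-\infty$. In \cite[Proposition 2.1 and Lemma 2.9]{CKS} this difficulty is met by constructing a $C^1$ electron velocity and using a smooth cutoff near $\psi=0$. We keep from that work the idea of treating the two signs of $\psi$ differently. However, we use only that $g$ is bounded and has mean zero. The Poincar\'e inequality then suffices.

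\smallskip
$\bullet$ \textbf{Error bounds at fixed time.} One Young inequality turns the bound on $\calH$ into (i) and (ii), without the logarithmic Sobolev inequality. For cold ions, the density error is read off from the Poisson equation, so no transport estimate is needed.

\subsection{Organization of the paper}
Section \ref{sec:limit} proves \eqref{main}. Appendix \ref{app:error} deduces (i)--(iii). Appendix \ref{app:stress}, which the proof of Theorem \ref{thm} does not use, concerns condition (c).

\section{The limit to the ionic Euler--Poisson system}\label{sec:limit}

Fix $\tau\in(0,1]$ and abbreviate
\[
f=f^\tau,\qquad J=J_f,\qquad\calD=\calD[f],\qquad M=M^{(\rho,u)},\qquad\psi=\Phi^\tau-\Phi .
\]
Constants depend only on $d$, $\kappa$, $T$, $C_0$ and the fluid solution.

By \eqref{EP} and Sobolev embedding, $\rho$ and $u$ are $C^1$ in $(t,x)$, and $\rho\in C^1([0,T];H^{s-1})$. The map $\Phi\mapsto-\Delta\Phi+e^\Phi$ is $C^1$ from $H^{s+1}$ to $H^{s-1}$. Its derivative $-\Delta+e^\Phi$ is invertible, being an injective compact perturbation of $1-\Delta$. The inverse function theorem therefore gives
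\begin{equation}\label{reg}
\Phi\in C^1([0,T];H^{s+1})\subset C^1([0,T];C^2),\qquad\p_t\rho=-\Delta\p_t\Phi+\p_te^\Phi .
\end{equation}

Since $(1+|v|)|J|\le(1+|v|^2)f+|J|^2/f$, the left side is integrable by (a) and \eqref{KEI}. We may thus integrate by parts in $v$ for a.e.\ $(t,x)$, and obtain
\begin{equation}\label{momJ}
\intr J\dv=0,\qquad
\intr\big((v-u)^{\otimes2}-\kappa\bbI\big)f\dv=\rho^\tau(u^\tau-u)^{\otimes2}+\intr(v-u)\otimes J\dv,
\end{equation}
where $w^{\otimes2}=w\otimes w$.

\subsection{Evolution of the modulated kinetic entropy}
Define
\[
\calH=\calK+\int\Big(\frac12|\nabla\psi|^2+P(e^{\Phi^\tau}|e^\Phi)\Big),\qquad
\calK=\begin{cases}\kappa\iint P(f|M),&\kappa>0,\\[2pt]\frac12\iint|v-u|^2f,&\kappa=0.\end{cases}
\]
In both cases,
\begin{equation}\label{K}
\calK=\iint H[f]+\iint\Big(\frac{|u|^2}2-u\cdot v-\kappa\log\rho-\kappa\Big)f+\kappa\int\rho .
\end{equation}
Replacing $\iint H[f]$ by $\int\eta(\rho^\tau,u^\tau)$ in \eqref{K} gives the first two terms of $\calF$. Hence, by \eqref{gibbs},
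\begin{equation}\label{HF}
\calH=\calF+\iint H[f]-\int\eta(\rho^\tau,u^\tau)\ge\calF .
\end{equation}
In particular, (H1) and (H2) give $\calH(0)\le2C_0\sqrt\tau$.

\begin{lemma}\label{lem:evol}
We have $\calH\in L^\infty(0,T)$, and for a.e.\ $t$,
\[
\calH(t)+\frac1\tau\int_0^t\calD\dr\le\calH(0)+\int_0^t(A+B)\dr,
\]
where
\[
A=-\iint\nabla u:\big((v-u)^{\otimes2}-\kappa\bbI\big)f,\qquad
B=\int\big(\rho^\tau u\cdot\nabla\psi-(\rho^\tau-\rho)\,\p_t\Phi\big).
\]
\end{lemma}

\begin{proof}
Expand the field part of $\calH$ and use $\int(\nabla\Phi^\tau\cdot\nabla\Phi+e^{\Phi^\tau}\Phi)=\int\rho^\tau\Phi$. With \eqref{K}, this gives
\begin{equation}\label{split}
\calH=\calE[f]+\iint\chi f+\int\Big(\kappa\rho+\frac12|\nabla\Phi|^2+e^\Phi-1\Big),\qquad
\chi=\frac{|u|^2}2-u\cdot v-\kappa\log\rho-\kappa-\Phi .
\end{equation}
Thus $\calH$ is bounded, by (a) and \eqref{KEI}. The last integral in \eqref{split} has time derivative $\int\rho\,\p_t\Phi$.

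Let $D_t=\p_t+u\cdot\nabla$. The fluid equations read $D_t\log\rho=-\nabla\cdot u$ and $D_tu=-\nabla(\kappa\log\rho+\Phi)$. Since $\p_t+v\cdot\nabla_x=D_t+(v-u)\cdot\nabla_x$, they give
\[
(\p_t+v\cdot\nabla_x)\chi=-\nabla u:\big((v-u)^{\otimes2}-\kappa\bbI\big)-D_t\Phi,\qquad\nabla_v\chi=-u .
\]
By density, \eqref{weak} holds for $C^1_c$ test functions. Take $\varphi=\chi\,\theta(v/R)$, where $\theta\in C_c^\infty$ equals $1$ near the origin, and let $R\to\infty$. The integrands are dominated by a multiple of $(1+|v|^2+|\nabla\Phi^\tau|)f+|J|/\tau$, which is integrable by \eqref{force}. The collision term vanishes in the limit by \eqref{momJ}, and we obtain
\[
\Big[\iint\chi f\Big]_0^t=\int_0^t\Big(A+\int\rho^\tau\big(u\cdot\nabla\Phi^\tau-D_t\Phi\big)\Big)\dr .
\]
Insert this identity and \eqref{KEI} into \eqref{split}.
\end{proof}

\subsection{Control of the electric term}
Set
\[
G(z)=e^z-1-z,\qquad h(z)=ze^z-e^z+1,\qquad g=\p_te^\Phi+\nabla\cdot(e^\Phi u).
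\]
Then $P(e^{\Phi^\tau}|e^\Phi)=e^\Phi h(\psi)$. The function $g$ is bounded by \eqref{reg}. It has mean zero because $\int e^\Phi=\int\rho$ is constant in time.

\begin{lemma}\label{lem:B}
For a.e.\ $t$,
\begin{equation}\label{B}
B=\int\big(\nabla u:\bbS(\nabla\psi)-g\,G(\psi)\big).
\end{equation}
\end{lemma}

\begin{proof}
First let $\psi$ be any $C^2$ function, and define $\rho^\tau$ by $\rho^\tau-\rho=-\Delta\psi+e^\Phi(e^\psi-1)$. Integration by parts, the continuity equation and \eqref{reg} give
\begin{align*}
\int(\rho^\tau-\rho)\,u\cdot\nabla\psi&=\int\big(\nabla u:\bbS(\nabla\psi)-\nabla\cdot(e^\Phi u)\,G(\psi)\big),\\
\int\rho\,u\cdot\nabla\psi=\int\psi\,\p_t\rho&=\int\big(\nabla\psi\cdot\nabla\p_t\Phi+\psi\,\p_te^\Phi\big),\\
-\int(\rho^\tau-\rho)\,\p_t\Phi&=-\int\big(\nabla\psi\cdot\nabla\p_t\Phi+(e^\psi-1)\,\p_te^\Phi\big).
\end{align*}
Their sum is \eqref{B}.

In general, use \eqref{stress} with $\xi=u$, and test $\eqref{VPFP}_2$ with $D_t\Phi\in C^1$. This yields
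\[
B=\int\big(\nabla u:\bbS(\nabla\Phi+\nabla\psi)-\nabla(\Phi+\psi)\cdot\nabla D_t\Phi-g\,e^\psi+\rho\,\p_t\Phi\big),
\]
a formula that also holds in the $C^2$ case. When we subtract the right side of \eqref{B}, the quadratic and exponential terms in $\psi$ cancel. What remains is a continuous affine functional of $\psi\in H^1$. It vanishes on $C^2$, and hence on $H^1$.
\end{proof}

\begin{lemma}\label{lem:key}
If $g\in L^\infty(\T^d)$ has mean zero and $\psi\in H^1(\T^d)$ satisfies $h(\psi)\in L^1$, then
\[
\Big|\int g\,G(\psi)\Big|\le C_d\|g\|_{L^\infty}\int\Big(h(\psi)+\frac12|\nabla\psi|^2\Big).
\]
\end{lemma}

\begin{proof}
Since $h(z)=\int_0^zye^y\,\mathrm dy$ and $e^y\ge1+y$ for all $y$, we have
\[
G(z)=\int_0^z(e^y-1)\,\mathrm dy\le h(z)\quad(z\ge0),\qquad
\frac12(1-e^z)^2=\int_z^0(1-e^y)e^y\,\mathrm dy\le h(z)\quad(z\le0).
\]
Write $G(\psi)=G_++G_-$, with $G_+=G(\max\{\psi,0\})$ and $G_-=G(\min\{\psi,0\})\in H^1$. Then
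\[
0\le G_+\le h(\psi),\qquad|\nabla G_-|=(1-e^\psi)_+|\nabla\psi|\le h(\psi)+\frac12|\nabla\psi|^2 .
\]
Since $g$ has mean zero, we may subtract from $G_-$ its mean. The Poincar\'e inequality in $L^1$ then gives $|\int gG_-|\le C_d\|g\|_{L^\infty}\|\nabla G_-\|_{L^1}$, and the lemma follows.
\end{proof}

As $e^\Phi$ is bounded below, the two lemmas imply
\begin{equation}\label{Bbound}
|B|\le C\calH .
\end{equation}

\subsection{The Gr\"onwall estimate and proof of Theorem \ref{thm}}
For $p\ge0$, $q>0$ and $y\in\R$, Young's inequality reads $y(p-q)\le P(p|q)+qG(y)$. Take $y=\lambda w\operatorname{sgn}(p-q)$ with $w\ge0$ and $0<\lambda\le1$. The power series of $G$ shows that $G(y)\le\lambda^2e^w$, so
\begin{equation}\label{young}
w|p-q|\le\lambda^{-1}P(p|q)+\lambda\,qe^w .
\end{equation}
This is an elementary form of the weighted Csisz\'ar--Kullback--Pinsker inequality of Bolley and Villani \cite{BoV}. If $\kappa>0$, we choose $w=(1+|v-u|^2)/(4\kappa)$. Then $\iint Me^w\le C$, and therefore
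\begin{equation}\label{wckp}
\iint(1+|v-u|^2)|f-M|\le4\lambda^{-1}\calH+C\lambda .
\end{equation}
By \eqref{wckp} with $\lambda=1$ if $\kappa>0$, and by the definition of $\calK$ if $\kappa=0$,
\[
\iint|v-u|^2f\le C(\calH+\kappa).
\]
Now \eqref{momJ}, \eqref{HF}, the Cauchy--Schwarz inequality and $\tau\le1$ give
\[
|A|\le C\calF+C\sqrt{(\calH+\kappa)\calD}\le C\calH+C\kappa\tau+\frac{\calD}{2\tau}.
\]
Insert this bound and \eqref{Bbound} into Lemma \ref{lem:evol}, and absorb the dissipation on the left. We obtain
\[
\calH(t)\le\calH(0)+C\kappa\tau+C\int_0^t\calH\dr .
\]
By Gr\"onwall's lemma, for a.e.\ $t\in[0,T]$,
\begin{equation}\label{final}
\calF(t)\le\calH(t)\le C\big(\calH(0)+\kappa\tau\big).
\end{equation}
Since $\calH(0)\le2C_0\sqrt\tau$, this proves \eqref{main}. It also gives $\calH\le C\tau$ when (H1) and (H2) hold with $\tau$ in place of $\sqrt\tau$. The remaining assertions of Theorem \ref{thm} are deduced from \eqref{final} in Appendix \ref{app:error}.

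\appendix

\section{Error bounds from the modulated entropy}\label{app:error}

Fix a time at which $\calH\le C\lambda^2$. Here $\lambda=\tau^{1/4}$, or $\lambda=\tau^{1/2}$ for the last assertion of the theorem. We show that each norm and distance in (i)--(iii) is at most $C\lambda$. In (ii) and (iii) we use the identity
\begin{equation}\label{conv}
\rho^\tau u^\tau\otimes u^\tau-\rho u\otimes u=\rho^\tau(u^\tau-u)^{\otimes2}+(\rho^\tau u^\tau-\rho u)\otimes u+u\otimes(\rho^\tau u^\tau-\rho u)-(\rho^\tau-\rho)\,u\otimes u .
\end{equation}
The first term on the right has $L^1$ norm at most $C\calF\le C\lambda^2$.

\begin{proof}[Proof of \textnormal{(i)}]
By definition, $\|\nabla\psi\|_{L^2}^2\le2\calH$. Inequality \eqref{young} with $w=1$ gives
\[
\|e^{\Phi^\tau}-e^\Phi\|_{L^1}\le\lambda^{-1}\calH+C\lambda\le C\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textnormal{(ii)}]
Since $u$ is bounded, \eqref{wckp} gives $\iint(1+|v|^2)|f-M|\le C\lambda$. Hence the moments of $f$ against $1$, $v$ and $v\otimes v$ are within $C\lambda$ in $L^1$ of those of $M$, which are $\rho$, $\rho u$ and $\rho u\otimes u+\kappa\rho\bbI$. The bound for $\rho^\tau u^\tau\otimes u^\tau$ follows from \eqref{conv}. The bound for the pressure tensor then follows from
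\[
\intr(v-u^\tau)^{\otimes2}f\dv=\intr v\otimes v\,f\dv-\rho^\tau u^\tau\otimes u^\tau .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \textnormal{(iii)}]
For Lipschitz $\zeta$, the two Poisson equations give
\[
\int\zeta(\rho^\tau-\rho)=\int\big(\nabla\zeta\cdot\nabla\psi+\zeta(e^{\Phi^\tau}-e^\Phi)\big).
\]
By (i), $\dBL(\rho^\tau,\rho)\le C\lambda$. In particular $\int\rho^\tau\le C$, and so
\[
\iint|v-u|f\le\Big(2\calH\int\rho^\tau\Big)^{1/2}\le C\lambda .
\]
Multiplication by $u\in C^1$ is a bounded operation for the bounded Lipschitz norm. Thus the identity $\rho^\tau u^\tau-\rho u=\intr(v-u)f\dv+(\rho^\tau-\rho)u$ gives the bound for the momentum, and \eqref{conv} gives the bound for $\rho^\tau u^\tau\otimes u^\tau$. Finally, if $\zeta(x,v)$ is $1$-Lipschitz and $|\zeta|\le1$, then
\[
\Big|\iint\zeta f-\int\zeta(x,u)\rho\Big|\le\iint|v-u|f+\Big|\int\zeta(x,u)(\rho^\tau-\rho)\Big|\le C\lambda .\qedhere
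\]
\end{proof}

\section{The stress form of the electric force}\label{app:stress}

Writing the force as the divergence of a stress is a standard step in modulated energy arguments \cite{Br,GLT}. For weak solutions of the Euler--Poisson system with linear Poisson equation, Alves \cite{Al} works under an integrability condition of the type below.

\begin{lemma}\label{lem:stress}
Let $\phi\in H^1(\T^d)$, with $e^\phi\in L^1$, solve $-\Delta\phi=\varrho-e^\phi$, where $0\le\varrho\in L^p$ and $1<p<\infty$. If $\nabla\phi\in L^{p'}$, then $(\varrho,\phi)$ satisfies \eqref{stress}. If $d\le3$ and $p=3/2$, then $\|\nabla\phi\|_{L^{p'}}\le C\|\varrho\|_{L^p}$ always holds.
\end{lemma}

\begin{proof}
Put $\phi_k=\min\{\phi,k\}$, and test the equation with $e^{(p-1)\phi_k}\in H^1\cap L^\infty$. The gradient term is nonnegative, so
\[
\int e^{p\phi_k}\le\int\varrho\,e^{(p-1)\phi_k}\le\|\varrho\|_{L^p}\|e^{\phi_k}\|_{L^p}^{p-1}.
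\]
Letting $k\to\infty$ gives $\|e^\phi\|_{L^p}\le\|\varrho\|_{L^p}$, and hence $\|\Delta\phi\|_{L^p}\le2\|\varrho\|_{L^p}$. The last assertion follows from the Calder\'on--Zygmund estimate and the embedding $W^{1,3/2}\subset L^3$, valid for $d\le3$.

Suppose now that $\nabla\phi\in L^{p'}$. The identity $-\int\Delta\phi\;\xi\cdot\nabla\phi=\int\nabla\xi:\bbS(\nabla\phi)$ holds for the mollifications of $\phi$. It passes to the limit because $\Delta\phi\in L^p$ and $\nabla\phi\in L^{p'}\cap L^2$. Moreover $e^\phi\nabla\phi\in L^1$, so the chain rule for $e^{\phi_k}$ gives in the limit $\int e^\phi\xi\cdot\nabla\phi=-\int e^\phi\nabla\cdot\xi$. The sum of these two identities is \eqref{stress}.
\end{proof}

Finally, let $f$ be bounded and satisfy (a). For every $R>0$,
\[
\rho_f\le C\|f\|_{L^\infty}R^d+R^{-2}\intr|v|^2f\dv .
\]
Optimizing in $R$ shows that $\rho_f\in L^\infty(0,T;L^{(d+2)/d})$. If $d\le3$, this space is contained in $L^\infty(0,T;L^{3/2})$, and Lemma \ref{lem:stress} yields both \eqref{force} and \eqref{stress}.

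\end{document}
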